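# The localization threshold and the size of Bose–Einstein ground states under disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Gross–Pitaevskii ground state on the unit cube in $\mathbb R^d$ with interaction constant $\kappa$. The potential has amplitude $\varepsilon^{-2}$ and takes independent random values on cells of width $\varepsilon$. Altmann, Henning and Peterseim proved exponential localization for $d=1$ and $\kappa\lesssim\varepsilon^{-1}$, and conjectured it for $d\ge2$ and $\kappa\lesssim\varepsilon^{d-2}$. We show that, in every dimension, the ground state localizes if and only if $\kappa\varepsilon^2\to0$. For potentials of Bernoulli type we also determine, up to constant factors, the volume of the condensate and the number of droplets into which it splits.

## 1. Introduction

In a Bose–Einstein condensate a macroscopic number of atoms share one wave function, so that wave effects show in the density of the gas. One such effect is Anderson localization [And58], the trapping of waves by a random medium. It competes with the repulsion between the atoms, which favours a flat density. This paper determines how much repulsion a localized ground state withstands, and how it spreads as the repulsion grows.

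Our model is the Gross–Pitaevskii eigenvalue problem
$$-\tfrac12\Delta u+V_\varepsilon u+\kappa u^3=\lambda_{\rm gs}u\quad\text{in }D=(0,1)^d,\qquad \int_Du^2=1,\tag{1.1}$$
with zero boundary values and $\kappa\ge0$. The random potential $V_\varepsilon$ varies on the scale $\varepsilon$ and has amplitude $\varepsilon^{-2}$.

For $d=1$ and $\kappa\lesssim\varepsilon^{-1}$, Altmann, Henning and Peterseim [AHP22] proved that the ground state decays exponentially outside a set whose measure is a fractional power of $\varepsilon$. Their computations suggested that the condition on $\kappa$ is necessary. For $d\ge2$ they conjectured the bound $\|u\|_{L^\infty}\lesssim\varepsilon^{-d/2}$ and localization for $\kappa\lesssim\varepsilon^{d-2}$.

The physics literature predicts that a weakly repulsive gas breaks into droplets in rare wells [LCB+07, FNP09, SMB+12]. The closest rigorous result is due to Seiringer, Yngvason and Zagrebnov [SYZ12]. For Poisson point scatterers on an interval they found the energy asymptotics, the fraction of occupied wells, and a transition at what is $\kappa\simeq\varepsilon^{-2}$ in our notation. For $d=1$, the scales below are therefore theirs. Their method, like that of [BW13] on the lattice, cuts the line into independent intervals. In higher dimensions, condensation into the linear ground state is known for very weak interaction [KM09, BKPS26], and [BKPS26] excludes condensation into strongly localized states for stronger interaction. These results do not determine the region that the condensate occupies.

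We prove two results, for all $d\ge1$.

1. **Threshold** (Theorems 4.1 and 4.3). For every bounded, nonconstant distribution of the cell values, the ground state is exponentially localized if $\kappa\varepsilon^2\to0$. It is uniformly bounded, and thus delocalized, if $\kappa\varepsilon^2\gtrsim1$.

2. **Size** (Theorem 4.5). Let $\theta=\kappa\varepsilon^2+\varepsilon^d$ be small. For potentials of Bernoulli type, the ground state decays exponentially outside a set whose measure has the order
$$\varepsilon^d|\log\theta|+\kappa\varepsilon^2|\log\theta|^{1+2/d}.\tag{1.2}$$
No set of smaller order carries half of the mass, and $\|u\|_{L^1}^2$ and $\|u\|_{L^4}^{-4}$ also have the order (1.2).

In particular, both conjectures of [AHP22] hold for these potentials, and the true range of $\kappa$ exceeds the conjectured one by a factor $\varepsilon^{-d}$.

The proof in [AHP22] treats $\kappa u^2$ as a small perturbation of the potential. We use its sign instead: $u$ is a subsolution of the linear problem, so it lives in the wells whose linear eigenvalue does not lie far above $\lambda_{\rm gs}$. The main difficulty is to count these wells up to a constant factor, for which the logarithmic asymptotics of Lifshitz tails [DV75, Szn98] are too rough. Section 2 fixes the scaling. Section 3 collects the linear estimates, the longest of which is proved in Appendix A. Section 4 contains the main results and Section 5 their interpretation.

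The constants $c,C>0$, and those hidden in $\lesssim$ and $\simeq$, depend only on $d$ and the distribution of the cell values, unless a subscript says otherwise. We write $\|\cdot\|$ for the $L^2$-norm and $\|\cdot\|_G$ for the norm of $L^2(G)$.

## 2. Setting and Scaling Regime

Let $L:=\varepsilon^{-1}\in\mathbb N$ and $V_\varepsilon=\varepsilon^{-2}V(\cdot/\varepsilon)$ with $V\colon\mathbb R^d\to[0,V_{\max}]$. The ground state $u$ is the positive minimizer of
$$\mathcal E(f)=\int_D\tfrac12|\nabla f|^2+V_\varepsilon f^2+\tfrac\kappa2f^4$$
among all $f\in H^1_0(D)\cap L^4(D)$ with $\|f\|=1$. It solves (1.1). We set
$$\psi(x)=\varepsilon^{d/2}u(\varepsilon x),\qquad \mu=\varepsilon^2\lambda_{\rm gs},\qquad \rho=\kappa\varepsilon^2,\qquad g=\rho L^d,\qquad \theta=\rho+\varepsilon^d.$$
With $H=-\frac12\Delta+V$ this gives
$$H\psi+g\psi^3=\mu\psi\quad\text{in }\Lambda=(0,L)^d,\qquad\|\psi\|=1.\tag{2.1}$$
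We extend $\psi$ by zero. Let $\mathfrak a(f)=\int\frac12|\nabla f|^2+Vf^2$, and let $\mathfrak a_B$ be the same integral over a set $B$. Testing (2.1) with $\chi^2\psi$, where $\chi$ is bounded and Lipschitz, yields
$$\mathfrak a(\chi\psi)+g\int\chi^2\psi^4=\mu\|\chi\psi\|^2+\tfrac12\|\psi\nabla\chi\|^2.\tag{2.2}$$

We call $f$ an *$E$-subsolution* if $0\le f\in H^1$ and $Hf\le Ef$ weakly, either on $\mathbb R^d$ or on a torus of side at least $2E^{-1/2}$. The function $\psi$ is a $\mu$-subsolution on $\mathbb R^d$. To see this, test (2.1) with $\varphi\min\{\psi/t,1\}$ for smooth $\varphi\ge0$ and let $t\to0$. The same applies to first Dirichlet eigenfunctions of $H$ on cubes.

## 3. Disorder Potentials and Results for the Linear Case

### 3.1. Disorder potentials

A *cell* is a cube $z+[0,1)^d$ with $z\in\mathbb Z^d$. We assume that $V$ equals a constant $\omega_z$ on each cell, and we use two hypotheses.

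- **(H1)** The $\omega_z$ are independent, identically distributed, bounded and not almost surely constant. Their essential infimum is $0$.
- **(H2)** In addition to (H1), there is $\beta>0$ with $\omega_z\in\{0\}\cup[\beta,V_{\max}]$.

The value of the infimum is only a normalization, since adding a constant to $V$ does not change $u$. Uniformly distributed values satisfy (H1), and Bernoulli potentials satisfy (H2).

Under (H1) we fix $\beta>0$ with $p:=\mathbb P(\omega_z<\beta)\in(0,1)$. Under (H2) we take the $\beta$ given there. Put $\nu=\log(1/p)$. A cell with $\omega_z\ge\beta$ is a *peak*.

Given $n\in\mathbb N$, a *block* is a cube $nz+[0,n)^d$. It is *sparse* if it contains fewer than $\sigma n^d$ peaks. By Chernoff's bound this has probability at most $(e^{t\sigma}(p+e^{-t}))^{n^d}$ for every $t>0$. Taking $t$ large and then $\sigma>0$ small, we fix $\sigma$ such that
$$\mathbb P(\text{a given block is sparse})\le e^{-0.9\nu n^d}\qquad\text{for all }n.\tag{3.1}$$

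### 3.2. Norm estimates

**Lemma 3.1.**

(i) *There is $c_0>0$ such that $\mathfrak a_B(f)\ge c_0n^{-2}\|f\|_B^2$ for every non-sparse block $B$ and all $f\in H^1(B)$.*

(ii) *An $E$-subsolution satisfies $f(x)\lesssim s^{-d}\int_{B(x,s)}f$ for $s\le E^{-1/2}$. In particular, $\|f\|_{L^\infty}^2\lesssim E^{d/2}\|f\|^2$.*

*Proof.* (i) Let $\bar f$ be the mean of $f$ on $B$, and let $P$ be the union of the peaks in $B$. Then $\sqrt\sigma\|\bar f\|_B\le\|f\|_P+\|f-\bar f\|_B$. Now use $\beta\|f\|_P^2\le\mathfrak a_B(f)$ and Poincaré's inequality.

(ii) The function $f(x)e^{\sqrt{2E}\,y}$ is subharmonic in $(x,y)\in\mathbb R^{d+1}$. Apply the mean value inequality on the ball of radius $s$ around $(x,0)$. ∎

### 3.3. Abstract localization

We say that $f$ is *exponentially localized in $S$ with decay length $\xi$* if
$$\|e^hf\|\le2\|e^hf\|_S\quad\text{for all }h\text{ that are bounded above and satisfy }|\nabla h|\le1/\xi.\tag{3.2}$$
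In particular, at most a fraction $4e^{-2t}$ of the mass lies farther than $t\xi$ from $S$. For the ground state, (2.2) with $\chi=e^h$ transfers this decay to the energy norm, which is the norm used in [AHP22]. The next lemma is a version of Agmon's estimate [Agm82].

**Lemma 3.2.** *Let $f$ be an $E$-subsolution and $S$ a union of blocks.*

(i) *Suppose that $\mathfrak a_B\ge4E\|\cdot\|_B^2$ for every block $B\not\subset S$ on which $f\not\equiv0$. Then $\|e^hf\|^2\le2\|e^hf\|_S^2$ for all $h$ that are bounded above and satisfy $|\nabla h|\le\sqrt{2E}$.*

(ii) *Suppose that (3.2) holds with $\xi\simeq E^{-1/2}\gtrsim n$, and that $S$ consists of $m$ blocks. Then*
$$f(x)^2\lesssim\xi^{-d}\int_Se^{-2|x-y|/\xi}f(y)^2\,dy,\qquad \|f\|_{L^1}^2\lesssim m\,\xi^d\|f\|^2.\tag{3.3}$$

*Proof.* (i) Testing with $e^{2h}f$ gives
$$4E\|e^hf\|_{S^c}^2\le\mathfrak a(e^hf)\le E\|e^hf\|^2+\tfrac12\|e^hf\nabla h\|^2\le2E\|e^hf\|^2.$$

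(ii) The first bound follows from Lemma 3.1(ii) and (3.2) with $h(y)=-|x-y|/\xi$. It implies $f(x)\lesssim\xi^{-d/2}\sum_{B\subset S}e^{-\operatorname{dist}(x,B)/\xi}\|f\|_B$. Integrate and apply the Cauchy–Schwarz inequality. ∎

### 3.4. Distribution of the lowest eigenvalue

Let $\gamma_d$ be the first Dirichlet eigenvalue of $-\frac12\Delta$ on a ball of volume one. Then $v(E):=(\gamma_d/E)^{d/2}$ is the volume of the ball with first eigenvalue $E$. For a large number $\ell$, which will be the droplet size, we define
$$\delta=\ell^{-d-2},\qquad I=\{E:|v(E)-\ell^d|\le\ell^d/10\},\qquad v(\bar E)=\ell^d/2.$$
Let $R$ be the power of two in $[\ell^{d+2},2\ell^{d+2})$. Let the block size $n$ be the largest power of two with $c_0n^{-2}\ge M\bar E$, where $M=M(d)\ge4$ is fixed in Lemma A.1. Thus $\bar E\simeq\ell^{-2}$ and $n\simeq\ell$. We write $S$ for the union of the sparse blocks.

A *box* is a cube $\Gamma=y+(0,R)^d$ with $y\in\frac R2\mathbb Z^d$. Its *core* is the concentric cube of side $R/2$, and the cores tile $\mathbb R^d$. The functions $\chi_\Gamma=\mathbf 1_\Gamma\prod_i\sin(\pi(x_i-y_i)/R)$ satisfy
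$$\sum_\Gamma\chi_\Gamma^2=1,\qquad\sum_\Gamma|\nabla\chi_\Gamma|^2=d\pi^2R^{-2}\le\delta.\tag{3.4}$$

We also consider $H$ on the torus $\mathbb T=\mathbb R^d/R\mathbb Z^d$, with independent values on its $R^d$ cells. A box, or the torus, is *regular* if it contains at most $k:=\lfloor\frac32\ell^d/n^d\rfloor\lesssim1$ sparse blocks. By (3.1),
$$\mathbb P(\text{irregular})\le R^{d(k+1)}e^{-1.35\nu\ell^d}\le e^{-1.3\nu\ell^d}.\tag{3.5}$$

Let $\lambda_\Gamma$ be the first Dirichlet eigenvalue of $H$ on $\Gamma$, let $\lambda_{\mathbb T}$ be the first eigenvalue on $\mathbb T$, and put
$$F(E)=\mathbb P(\lambda_{\mathbb T}\le E).$$
The torus carries $2^d$ boxes, and (3.4) gives $\sum_\Gamma\mathfrak a(\chi_\Gamma f)\le\mathfrak a(f)+\delta\|f\|^2$. Hence the Rayleigh quotient of some $\chi_\Gamma f$ exceeds that of $f$ by at most $\delta$, and
$$\mathbb P(\lambda_\Gamma\le E)\le F(E)\le2^d\,\mathbb P(\lambda_\Gamma\le E+\delta).\tag{3.6}$$
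The same argument with $V=0$ carries the Faber–Krahn inequality over to the torus:
$$|\{f\ne0\}|\ge v(E+\delta)\quad\text{if }0\ne f\in H^1(\mathbb T)\text{ and }\tfrac12\|\nabla f\|^2\le E\|f\|^2.\tag{3.7}$$

**Proposition 3.3.** *Assume (H2). For all large $\ell$ and all $E\in I$,*

(a) $|\log F(E)+\nu v(E)|\lesssim\ell^{d-1}+\log\ell$,

(b) $F(E-c\delta)\ge cF(E)$,

(c) $F(E+C\delta)\ge2F(E)$.

The proof is given in Appendix A. The leading term in (a) is the classical Lifshitz tail [DV75, Szn98]. Parts (b) and (c) say that $F$ changes by a constant factor precisely on the scale $\delta$. This scale also appears in Sznitman's bound on the spectral gap for hard Poisson obstacles [Szn23].

## 4. Localization of Gross–Pitaevskii Ground States

### 4.1. Bounds on the ground state and its eigenvalue

The first result needs no randomness.

**Theorem 4.1 (boundedness and delocalization).** *For every potential $0\le V\le V_{\max}$ and every $\kappa\ge0$,*
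$$\|u\|_{L^\infty}^2\le C(d,V_{\max})\min\Big\{\varepsilon^{-d},\ 1+\frac1{\kappa\varepsilon^2}\Big\}.$$

*Proof.* Comparison with a fixed test function gives $\lambda_{\rm gs}\le2\mathcal E(u)\lesssim\varepsilon^{-2}+\kappa$, that is, $\mu\lesssim1+\rho$. If $g>0$, testing (2.1) with $(\psi-\sqrt{\mu/g})_+$ shows that $g\psi^2\le\mu$. Hence $u^2\le\mu/\rho\lesssim1+1/\rho$, which also settles the case $\rho\ge1$. If $\rho\le1$, then $\mu\lesssim1$, and Lemma 3.1(ii) gives $\|\psi\|_{L^\infty}\lesssim1$. ∎

Since $\psi$ is positive, $\mu$ is the lowest Dirichlet eigenvalue of the linear operator $H+g\psi^2$ on $\Lambda$, cf. [CCM10, AHP22]. This gives a much better bound on $\mu$ when there are many wells.

**Lemma 4.2.** *Suppose that $\Lambda$ contains $m$ disjoint cubes on which the first Dirichlet eigenvalue of $H$ is at most $E$. Then $\mu\le E+CgE^{d/2}/m$.*

*Proof.* One of the cubes, $Q$, has $\|\psi\|_Q^2\le1/m$. Its normalized first eigenfunction $f$ satisfies $f^2\lesssim E^{d/2}$ by Lemma 3.1(ii), and $\mu\le\mathfrak a(f)+g\int_Q\psi^2f^2$. ∎

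### 4.2. The localization threshold

**Theorem 4.3 (threshold).** *Assume (H1). For every $n\in\mathbb N$ there is $c_n>0$ such that the following holds for $\varepsilon\le c_n$, with probability at least $1-2\exp(-c_n\varepsilon^{-d})$. There is a union $S_\varepsilon$ of cubes of side $n\varepsilon$ such that, for all $\kappa\le c_n\varepsilon^{-2}$, the ground state is exponentially localized in $S_\varepsilon$ with decay length $\simeq n\varepsilon$, and*
$$\|u\|_{L^1}^2\lesssim|S_\varepsilon|\lesssim e^{-0.9\nu n^d}.$$
*Almost surely, for every choice of $\kappa=\kappa(\varepsilon)$ and as $\varepsilon\to0$,*
$$\|u\|_{L^1}\to0\quad\Longleftrightarrow\quad\kappa\varepsilon^2\to0.$$

*Proof.* Put $E=c_0/(4n^2)$, and choose $j\in\mathbb N$ with $d\pi^2/(2j^2)\le E/4$. A lattice cube of side $j$ has $V\le E/4$ with positive probability, and its first Dirichlet eigenvalue is then at most $E/2$. By Hoeffding's inequality, the following two events occur with the stated probability:

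- $\Lambda$ contains at least $L^d/C_n$ disjoint cubes of this kind.
- At most a fraction $2e^{-0.9\nu n^d}$ of the blocks of side $n$ that meet $\Lambda$ are sparse.

Lemma 4.2 gives $\mu\le E/2+C_n\rho\le E$ if $\rho\le c_n$. We apply Lemma 3.2 to the union of these sparse blocks and rescale, using $\|u\|_{L^1}^2=\varepsilon^d\|\psi\|_{L^1}^2$.

The implication "$\Leftarrow$" follows from the Borel–Cantelli lemma, since $n$ is arbitrary. The converse follows from Theorem 4.1 and $1\le\|u\|_{L^1}\|u\|_{L^\infty}$. ∎

**Remark 4.4 (the hypotheses of [AHP22]).** The one-dimensional theorem of [AHP22] is stated under deterministic counting assumptions, and our argument covers these too. They provide $\simeq p_\alpha^jL$ disjoint intervals of $j$ cells on which $V\lesssim|\log\varepsilon|^{-2}$, for every $j\le c\log L$. They also bound the number of maximal peak-free intervals of $i$ cells by $C(1-p_\beta)^iL$. Here $p_\alpha,p_\beta\in(0,1)$.

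Let $\theta$ be small and take $j=\lfloor c|\log\theta|\rfloor$ with $c$ small. Lemma 4.2 with $m\gtrsim\theta^{1/2}L$ gives $\mu\lesssim j^{-2}$. In one dimension, Lemma 3.1(i) holds for every block that contains a single peak. So Lemma 3.2 applies with $n$ a small multiple of $j$, where $S$ consists of the peak-free blocks and the last, incomplete block. These cover a fraction $\lesssim n\varepsilon+\sum_{i\ge n}i(1-p_\beta)^i\lesssim\theta^c$ of $\Lambda$. Thus $u$ is exponentially localized in a set of measure $\lesssim\theta^c$ with decay length $\simeq\varepsilon|\log\theta|$, and the condition $\kappa\lesssim\varepsilon^{-1}$ can be replaced by $\kappa\varepsilon^2\to0$.

### 4.3. Main result: the size of the condensate

We use the notation of Section 3.4 with
$$\ell=\big(\nu^{-1}|\log\theta|\big)^{1/d},\qquad N=1+\kappa\varepsilon^{2-d}\ell^2=1+g\ell^2,\qquad\mathcal V=N(\varepsilon\ell)^d.$$
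The volume $\mathcal V$ has the order (1.2).

**Theorem 4.5 (size of the ground state).** *Assume (H2) and let $\tau\in(0,1)$. There are $\theta_\tau,C_\tau>0$ such that, for all $\varepsilon$ and $\kappa\ge0$ with $\theta\le\theta_\tau$, the following statements hold with probability at least $1-\tau/N$.*

(i) *The ground state is exponentially localized, with decay length $\simeq\varepsilon\ell$, in a union of cubes of side $\simeq\varepsilon\ell$. Their number lies between $N/C_\tau$ and $C_\tau N$.*

(ii) *Every set that carries half of the mass has measure at least $\mathcal V/C_\tau$. Moreover,*
$$C_\tau^{-1}\,\mathcal V^{1/q-1/2}\le\|u\|_{L^q}\le C_\tau\,\mathcal V^{1/q-1/2}\qquad\text{for }1\le q\le4.$$

(iii) *We have $|\varepsilon^2\lambda_{\rm gs}-E_*|\le C_\tau\ell^{-d-2}$ for a deterministic number*
$$E_*=\gamma_d\ell^{-2}\big(1+O(\ell^{-1}+\ell^{-d}\log\ell)\big).$$

*Proof.* Throughout, $\ell$ is large in terms of $\tau$.

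*Step 1: the reference energy.* Let $J=(L/R)^d$. Then
$$N/J=R^d(\varepsilon^d+\rho\ell^2)=\exp(-\nu\ell^d+O(\log\ell)).$$
In particular $L\gg R$. Hence $\simeq J$ boxes meet $\Lambda$, and $\Lambda$ contains $\simeq J$ disjoint boxes. Define
$$E_*=\min\{E:F(E)\ge N/J\}.$$
Proposition 3.3(a) gives $v(E_*)=\ell^d+O(\ell^{d-1}+\log\ell)$, which is the formula in (iii). Part (b) gives $JF(E_*)\simeq N$. Iterating (b) and (c), we obtain
$$e^{ct}N\lesssim JF(E_*+t\delta)\lesssim e^{Ct}N,\qquad JF(E_*-t\delta)\lesssim e^{-ct}N\tag{4.1}$$
for $t\ge0$, as long as the argument of $F$ lies in $I$. By (a) and (3.5),
$$JF(\min I)+J\,\mathbb P(\text{irregular})\le e^{-c\ell^d}N.\tag{4.2}$$

*Step 2: an upper bound on $\mu$.* Fix $\simeq J$ disjoint boxes in $\Lambda$. The number of them with $\lambda_\Gamma\le E_*+(t+1)\delta$ is binomial, with mean $\gtrsim e^{ct}N$ by (3.6) and (4.1). For large $t=t(\tau)$, Chebyshev's inequality shows that it is at least $N$ with probability at least $1-\tau/(4N)$. Since $g/N\le\ell^{-2}$, Lemma 4.2 then gives
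$$\mu\le E_+:=E_*+K_\tau\delta\le\bar E\tag{4.3}$$
with a constant $K_\tau$. We assume (4.3) in Steps 3 and 4.

*Step 3: discarding the unoccupied wells.* Call a box *inactive* if it is regular and $\lambda_\Gamma>\mu+\delta$. Let $S_0$ be the part of $S$ in the cores of inactive boxes. Let $S_1$ be the union of the other sparse blocks that meet $\Lambda$. We claim that $\psi$ is exponentially localized in $S_1$.

Take an inactive box $\Gamma$. Divide the region between its core and its boundary into $2k+1$ concentric shells of width $w=R/(8k+4)$. A block meets at most two shells, so some shell does not meet $S$. The middle third of that shell lies in
$$\Sigma:=\{\operatorname{dist}(\cdot,S)\ge w/3\}.$$
Let $\chi$ fall from $1$ to $0$ across this third, with $|\nabla\chi|\le1$. Since $\mathfrak a(\chi\psi)\ge\lambda_\Gamma\|\chi\psi\|^2$, the identity (2.2) gives
$$\delta\|\psi\|_{\rm core}^2\le\|\psi\|_{\Sigma\cap\Gamma}^2.$$

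Put $\alpha=\sqrt{2\bar E}$ and $\xi=12\sqrt d\,R/(\alpha w)\simeq\ell$. Let $h$ be bounded above with $|\nabla h|\le1/\xi$. It varies by at most $\alpha w/12$ on a box. Summing over the inactive boxes, we get
$$\|e^h\psi\|_{S_0}^2\le2^d\delta^{-1}e^{\alpha w/6}\|e^h\psi\|_\Sigma^2.$$
On the other hand, Lemma 3.2(i) with the weight $h+\frac\alpha2\min\{\operatorname{dist}(\cdot,S),w/3\}$ gives
$$\|e^h\psi\|_\Sigma^2\le2e^{-\alpha w/3}\|e^h\psi\|_S^2.$$
As $\alpha w\simeq\ell^{d+1}$, it follows that $\|e^h\psi\|_{S_0}^2\le\frac12\|e^h\psi\|_S^2$. Using Lemma 3.2(i) once more, we obtain $\|e^h\psi\|^2\le4\|e^h\psi\|_{S_1}^2$, which is the claim.

Let $m$ be the number of blocks in $S_1$, and define
$$X(E)=\sum_\Gamma\big(k\,\mathbf 1\{\lambda_\Gamma\le E\}+R^d\,\mathbf 1\{\Gamma\text{ irregular}\}\big).$$
Here and below the sum runs over the boxes that meet $\Lambda$. By (3.3) and the definition of $S_1$,
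$$\|\psi\|_{L^1}^2\lesssim m\ell^d,\qquad m\le X(\mu+\delta).\tag{4.4}$$

*Step 4: the $L^4$-norm.* Let $e_\Gamma=(E_+-\lambda_\Gamma)_+\le\bar E$. Summing (2.2) over the partition (3.4) gives
$$g\int\psi^4\le\sum_\Gamma e_\Gamma\|\chi_\Gamma\psi\|^2+\delta.$$
From (2.2) and $\mathfrak a(\chi_\Gamma\psi)\ge4\bar E\|\chi_\Gamma\psi\|_{S^c}^2$ we also have
$$\|\chi_\Gamma\psi\|^2\le\tfrac43\|\psi\|_{S\cap\Gamma}^2+\bar E^{-1}\|\psi\nabla\chi_\Gamma\|^2.$$
We insert this, use (3.4), and apply the Cauchy–Schwarz inequality on each $S\cap\Gamma$ and then to the sum. The result is
$$g\int\psi^4\lesssim\Big(\delta^2\ell^dZ\int\psi^4\Big)^{1/2}+\delta,\qquad Z:=\sum_\Gamma\frac{e_\Gamma^2}{\delta^2}\,\frac{|S\cap\Gamma|}{\ell^d}.$$
If $N\ge2$, then $g\ge N\ell^d\delta/2$, and therefore
$$\|\psi\|_{L^4}^4\lesssim\frac{1+Z/N}{N\ell^d}.\tag{4.5}$$
If $N<2$, then (4.5) follows from $\|\psi\|_{L^\infty}^2\lesssim\ell^{-d}$.

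*Step 5: conclusion.* Consider the summands of $X(E_++\delta)$ and of $Z$. They are bounded by a power of $\ell$, so (4.2) controls the contribution of irregular boxes and of boxes with $\lambda_\Gamma<\min I$. For the remaining boxes, (3.6) and (4.1) give an exponential tail for $e_\Gamma/\delta$. Hence the first and second moments of each summand are at most $C_\tau N/J$.

Summands that belong to disjoint boxes are independent. So both sums have mean and variance at most $C_\tau N$. After enlarging $C_\tau$, both are at most $C_\tau N$ with probability at least $1-\tau/(2N)$. Then (4.4) and (4.5) give
$$m\le C_\tau N,\qquad\|u\|_{L^1}^2\le C_\tau\mathcal V,\qquad\|u\|_{L^4}^4\le C_\tau/\mathcal V.$$
Hölder's inequality $1\le\|\psi\|_{L^1}^2\|\psi\|_{L^4}^4$ and (4.4) give $m\ge c_\tau N$. This proves (i).

The upper bounds in (ii) follow by interpolation between $L^1$ and $L^4$. The lower bounds follow by interpolating $\|u\|=1$ between $L^q$ and either $L^1$ or $L^4$. The first claim of (ii) follows from $\|u\|_G^2\le|G|^{1/2}\|u\|_{L^4}^2$.

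Finally, $X(E_*-t\delta)$ has mean and variance $\lesssim(e^{-ct}+e^{-c\ell^d})N$. For large $t=t(\tau)$ it is therefore smaller than $c_\tau N$ with probability at least $1-\tau/(4N)$. Since $X$ is nondecreasing and $X(\mu+\delta)\ge c_\tau N$, we obtain $\mu+\delta>E_*-t\delta$. Together with (4.3), this proves (iii). ∎

## 5. Predictions for the Three Interaction Regimes

For potentials of Bernoulli type, Theorems 4.1 and 4.5 give the following orders of magnitude. Here $\kappa_0=\varepsilon^{d-2}|\log\varepsilon|^{-2/d}$.

| Interaction | Number of droplets | Occupied volume |
|---|---|---|
| $\kappa\lesssim\kappa_0$ | $1$ | $\varepsilon^d\lvert\log\varepsilon\rvert$ |
| $\kappa_0\lesssim\kappa\ll\varepsilon^{-2}$ | $\kappa\varepsilon^{2-d}\lvert\log(\kappa\varepsilon^2)\rvert^{2/d}$ | $\kappa\varepsilon^2\lvert\log(\kappa\varepsilon^2)\rvert^{1+2/d}$ |
| $\kappa\gtrsim\varepsilon^{-2}$ | delocalized | $1$ |

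The computations in [AHP22] show a plateau of $\|u\|_{L^1}$ at a height near $\varepsilon^{d/2}$, which ends near $\kappa=\varepsilon^{d-2}$. This agrees with the first row up to logarithms. The end of the plateau is the point where the number of droplets begins to grow, and localization continues far beyond it.

For continuous distributions such as the uniform one, Theorem 4.3 gives the threshold, but we do not determine the occupied volume.

## Appendix A. Eigenvalue Estimates

We prove Proposition 3.3. We work on $\mathbb T$, assume (H2), take $\ell$ large and write $\lambda=\lambda_{\mathbb T}$.

Several ideas come from the study of random obstacles. Combining the Faber–Krahn inequality with the probability of a peak-free set goes back to [DV75], and the use of sparse blocks follows the coarse-graining in [Szn98]. Adding and removing obstacles, and bounding the boundary of a well by the mass absorbed there, are used in [DFSX20]. Shifting eigenvalues on the scale $\delta$ by changing the obstacles is used in [Szn23]. No result of these works is needed as an input.

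### A.1. Proof of Proposition 3.3 for $d=1$

As in [BW12], we compare $\lambda$ with the length $j_*$ of the longest peak-free run of cells. If $j_*\ge v(E)=\pi/\sqrt{2E}$, then $\lambda\le E$.

For a converse we may assume that there is a peak. Cut $\mathbb T$ at the midpoints of all peaks. On a half-peak $P$ with outer endpoint $x_0$, the trace inequality gives
$$\mathfrak a_P(f)\ge\tfrac\beta2\|f\|_P^2+\tfrac1{2b}f(x_0)^2$$
for a constant $b$. The last term is the kinetic energy of a linear function that falls from $f(x_0)$ to $0$ over the length $b$. Extending $f$ from each run in this way, we obtain
$$\lambda\ge\min\Big\{\frac\beta2,\ \frac{\pi^2}{2(j_*+2b)^2}\Big\}.$$
So $\lambda\le E<\beta/2$ implies $j_*\ge v(E)-2b$.

For $j\simeq\ell$ we have $\mathbb P(j_*\ge j)\simeq Rp^j$. The upper bound is a union bound. The lower bound is Bonferroni's inequality for the $R$ events that a given cell is a peak and the next $j$ cells are not, any two of which are disjoint or independent. Hence $F(E)\simeq Re^{-\nu v(E)}$ for $E\simeq\ell^{-2}$. Since $-v'(E)\simeq1/\delta$, parts (a)–(c) follow. ∎

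### A.2. The first two eigenfunctions

From now on $d\ge2$. Consider a configuration with $\lambda\le\bar E$ and at most $k+1$ sparse blocks. Let $\phi>0$ be the first eigenfunction, normalized by $\|\phi\|^2=1/\delta=\ell^{d+2}$. Lemma 3.2 and integration of the eigenvalue equation give
$$\phi\lesssim\ell\,e^{-c\operatorname{dist}(\cdot,S)/\ell},\qquad\int\phi\lesssim\ell^{d+1},\qquad\int V\phi=\lambda\int\phi\lesssim\ell^{d-1}.\tag{A.1}$$
We also have
$$|\nabla\phi(x)|\lesssim\frac{\phi(x)}{1+\operatorname{dist}(x,\text{peaks})}.\tag{A.2}$$
Indeed, $|\nabla\phi|\lesssim\phi$ follows from Harnack's inequality and interior gradient estimates on unit balls. Away from the peaks, apply the gradient estimate for positive harmonic functions to $\phi(x)e^{\sqrt{2\lambda}\,y}$.

In particular, $\phi$ varies by a bounded factor on a cell. So (A.1) implies
$$\#\{\text{peaks that meet }\{\phi>t\}\}\lesssim\ell^{d-1}/t\qquad\text{for }t>0.\tag{A.3}$$

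Now let $\lambda\le E\in I$ and $1\le t\le c\ell$. The function $f=(\phi-t)_+$ satisfies $\|f\|^2\ge\|\phi\|^2-2t\int\phi\ge\ell^{d+2}/2$ and
$$\tfrac12\|\nabla f\|^2\le\lambda\int\phi f\le E\|f\|^2+Ct\ell^{d-1}.$$
By (3.7) and the convexity of $v$,
$$|\{\phi>t\}|\ge v(E)-Ct\ell^{d-1}\qquad\text{for }t\ge1,\tag{A.4}$$
where the case $t>c\ell$ is trivial. For $1/\ell\le t\le c\ell$, the measure of $\{\phi>t\}$ lies between $c\ell^d$ and $C\ell^{d+2}\le R^d/2$, by (A.4) and (A.1). The isoperimetric inequality on the torus therefore gives
$$\operatorname{Per}\{\phi>t\}\gtrsim\ell^{d-1}\qquad\text{for }1/\ell\le t\le c\ell.\tag{A.5}$$

**Lemma A.1 (spectral gap).** *If $M=M(d)$ is large enough, the second eigenvalue on a regular torus satisfies $v(\lambda_2)\le0.8\,\ell^d$.*

*Proof.* Suppose not, so that $\lambda_2\le\bar E$. A second eigenfunction changes sign. Its positive or its negative part, normalized in $L^2$, is a function $f\ge0$ with $\mathfrak a(f)=\lambda_2$ and $|S\cap\{f>0\}|\le\frac34\ell^d$. Lemma 3.1(i) gives $\|f\|_{S^c}^2\le1/M$. For $t=M^{-1/4}\ell^{-d/2}$ we obtain
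$$|\{f>t\}|\le(\tfrac34+M^{-1/2})\ell^d,\qquad\|(f-t)_+\|\ge q_M:=(1-1/M)^{1/2}-M^{-1/4}.$$
Then (3.7) gives $\frac34+M^{-1/2}\ge0.8\,q_M^d-o(1)$ as $\ell\to\infty$. This is false for large $M$. ∎

### A.3. The volume of level sets

A *dyadic cube* is a cube $sz+[0,s)^d\subset\mathbb T$ with $s\in\{1,2,4,\dots,R\}$. A *tree* $\mathcal T$ is a nonempty family of dyadic cubes that is closed under taking parents. Its *leaves* are the children of members that are not members themselves.

A tree with $j$ members, together with a selection of its leaves, is determined by recording one of three states for each child of each member. So there are at most $3^{2^dj}$ such pairs. Fix $A$ with $3^{2^d}e^{-\nu A}\le\frac12$, and put
$$Y=\max\{|U|-A\,\#\mathcal T\},$$
where the maximum runs over all trees $\mathcal T$ and all peak-free unions $U$ of leaves of $\mathcal T$. A given $U$ is peak-free with probability $e^{-\nu|U|}$. Hence
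$$\mathbb P(Y\ge y)\le\sum_{j\ge1}3^{2^dj}e^{-\nu(y+Aj)}\le e^{-\nu y}.\tag{A.6}$$

**Lemma A.2.** *There is a constant $r$, a power of two, with the following property. Let the torus be regular, $\lambda\le E\in I$ and $1/\ell\le\eta\le1/2$. Let $m_\eta$ be the number of dyadic cubes of side $r$ that meet $\{\phi>\eta\}$ and contain at least two peaks. Then*
$$|\{\phi>2\eta\}|+v(E)\le2Y+C\ell^{d-1}+Cm_\eta,\qquad m_\eta\lesssim\ell^{d-1}/\eta,$$
*with constants that do not depend on $\eta$.*

*Proof.* The bound on $m_\eta$ follows from (A.2) and (A.3).

Let $W$ be the union of the components of $\{\phi>\eta\}$ that meet $\{\phi>2\eta\}$. Each of them has diameter at least $(d/(2\bar E))^{1/2}$. Indeed, let $x_0$ be the maximum point of $\phi$ in a component of diameter $b\lesssim\ell$. The function $\phi+\lambda\phi(x_0)|x-x_0|^2/d$ is subharmonic there. So $\phi(x_0)\le\eta+\lambda\phi(x_0)b^2/d$, while $\phi(x_0)>2\eta$.

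Let $\mathcal W$ be the set of cells that meet $W$. Let $\mathcal T$ be the tree of all dyadic cubes that meet $W$ and contain a peak. The leaves that meet $W$ are peak-free. They cover every cell of $\mathcal W$ except the peaks, and those are members of $\mathcal T$. Therefore
$$\#\mathcal W\le Y+(A+1)\,\#\mathcal T.\tag{A.7}$$
We now bound the number $T_s$ of members of side $s$. Put $s_0=\bar E^{-1/2}/5\simeq\ell$.

*Sides $s>s_0$.* By (A.1), the set $W$ lies within distance $C\ell\log\ell$ of $S$. So $T_s\lesssim(\log\ell)^d$. There are $O(\log\ell)$ such scales, and together they contribute at most $\ell^{d-1}$.

*Sides $r\le s\le s_0$.* For a member $Q$, let $\Phi_Q$ be the integral of $V\phi$ over the concentric ball of radius $4\sqrt d\,s$. These balls have bounded overlap. By (A.1), at most $C\ell^{d-1}s^{-1/4}$ members have $\Phi_Q\ge s^{1/4}$.

Let $Q$ be one of the others, and let $x_0$ be the centre of a peak in $Q$. By (A.2) we have $\phi\lesssim\Phi_Q$ on $B(x_0,1)$. Let $\bar\phi(b)$ be the mean of $\phi$ over $\partial B(x_0,b)$. Since $\Delta\phi\le2V\phi$, we have $\bar\phi'(b)\le Cb^{1-d}\Phi_Q$ for $b\le3\sqrt d\,s$. As $d\ge2$, it follows that $\bar\phi(b)\lesssim\Phi_Q\log s$ in this range. Lemma 3.1(ii) then gives
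$$\phi\le Cs^{1/4}\log s\le\sqrt s$$
on the concentric cube $3Q$, provided that $r$ is large.

A component of $W$ that meets $Q$ is too large to lie in $3Q$, so it meets at least $s$ cells of $3Q$. Let $w_s$ be the number of cells in $\mathcal W$ on which $\phi\le\sqrt s$. We have shown that
$$T_s\le C\ell^{d-1}s^{-1/4}+3^dw_s/s.$$

*Sides $s<r$.* Each such member lies in a member of side $r$. A member of side $r$ with exactly one peak contains at most $\log_2r$ smaller members. Every other member of side $r$ is counted by $m_\eta$ and contains at most $2r^d$ smaller members. So
$$\sum_{s<r}T_s\le T_r\log_2r+2r^dm_\eta.$$

Adding the three cases, we obtain
$$\#\mathcal T\le C\ell^{d-1}+2r^dm_\eta+C_1\sum_{s\ge r}s^{-3/4}w_s,$$
where $s$ runs over powers of two and $C_1$ depends only on $d$. A cell on which $\sup\phi=t$ contributes at most $3\max\{r,t^2\}^{-3/4}$ to the last sum. Fix $r$ so large that also $3(A+1)C_1r^{-3/4}\le\frac12$, and define the nondecreasing function
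$$\zeta(t)=1-\tfrac12\min\{1,(r/t^2)^{3/4}\}.$$
We insert the bound on $\#\mathcal T$ in (A.7) and move the sum to the left. This gives
$$\int_{\{\phi>2\eta\}}\zeta(\phi)\le\sum_{Q\in\mathcal W}\zeta\big(\sup\nolimits_Q\phi\big)\le Y+C\ell^{d-1}+Cm_\eta.$$
The left side equals
$$\tfrac12|\{\phi>2\eta\}|+\int_{\sqrt r}^\infty|\{\phi>t\}|\,\zeta'(t)\,dt.$$
Since $\int\zeta'=\frac12$ and $\int t\zeta'(t)\,dt<\infty$, the last integral is at least $\frac12v(E)-C\ell^{d-1}$ by (A.4). ∎

### A.4. Proof of Proposition 3.3 for $d\ge2$

*Part (a).* A ball of volume $v(E)$ meets at most $v(E)+C\ell^{d-1}$ cells. If none of them is a peak, then $\lambda\le E$. This gives the lower bound on $F(E)$. Conversely, on a regular torus with $\lambda\le E$, Lemma A.2 with $\eta=\frac12$ and (A.4) give $Y\ge v(E)-C\ell^{d-1}$. The upper bound follows from (A.6) and (3.5).

*Typical configurations and switches.* Call a configuration *typical* if it is regular, $\lambda\le E$ and $Y\le v(E)+C_2\ell^{d-1}$. By (a), (A.6) and (3.5), we can fix $C_2$ so that the typical configurations have probability at least $F(E)/2$. For these, Lemma A.2 and (A.4) give
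$$|\{2\eta<\phi\le t\}|\lesssim t\ell^{d-1}+m_\eta\qquad\text{for }t\ge1.\tag{A.8}$$

Write each $\omega_z$ as the product of a $\{0,1\}$-valued variable and an independent height in $[\beta,V_{\max}]$. A *switch* flips one of the $\{0,1\}$-valued variables. Conditionally on the heights, it changes the probability of a configuration by a bounded factor.

Suppose that we select at least $m_1$ switches for each typical configuration, all of which lead to $\lambda\le E'$. Suppose also that no configuration is reached by more than $m_2$ selected switches. Double counting then gives
$$F(E')\gtrsim\frac{m_1}{m_2}F(E).\tag{A.9}$$

If two configurations differ by a peak of height $\omega$ on a cell $Q$, we mark the one with the peak by $+$ and the other by $-$. Using each eigenfunction as a test function for the other operator gives
$$\omega\delta\|\phi^+\|_Q^2\le\lambda^+-\lambda^-\le\omega\delta\|\phi^-\|_Q^2.\tag{A.10}$$

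*Part (b).* By (A.2), the coarea formula and (A.5),
$$|\{2\eta<\phi\le1\}|\gtrsim\int_{\{2\eta<\phi\le1\}}\frac{|\nabla\phi|}\phi\gtrsim\ell^{d-1}\log\frac1{2\eta}.$$
Comparing this with (A.8), we can fix a small constant $\eta$ such that $m_\eta\ge\ell^{d-1}$ in every typical configuration. For each cube counted by $m_\eta$, select a switch that removes one of its peaks. Thus $m_1\ge\ell^{d-1}$.

By (A.2) we have $\phi\gtrsim1$ on such a cube. So (A.10) gives $\lambda^-\le E-c\delta$ and $\|\phi^-\|_Q\gtrsim1$. The new configuration has at most $k+1$ sparse blocks, so (A.2) and (A.3) apply to it. Hence $\phi^-\gtrsim1$ on the cube, which still contains a peak. By (A.3), a configuration has only $O(\ell^{d-1})$ cubes with these two properties. Thus $m_2\lesssim\ell^{d-1}$, and (A.9) proves (b).

*Part (c).* Let $t$ be a large constant. The hidden constants below do not depend on it. For a typical configuration put $G=\{t<\phi\le2t\}$. By (A.8) with $\eta=\frac12$, the coarea formula and (A.5),
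$$|G|\lesssim t\ell^{d-1},\qquad\int_G|\nabla\phi|\gtrsim t\ell^{d-1}.$$
By (A.2), the points of $G$ farther than $t^2$ from all peaks contribute only $O(\ell^{d-1})$ to this integral. Since $|\nabla\phi|\lesssim t$ on $G$, the other points of $G$ have measure $\gtrsim\ell^{d-1}$. By (A.3), only $O(\ell^{d-1}/t)$ of the cells that they meet are peaks. So there are $m_1\gtrsim\ell^{d-1}$ peak-free cells $Q$ on which $\phi\simeq t$ and which lie within distance $t^2$ of a peak. We select the switches that add a peak on one of these cells. By (A.10), they lead to $\lambda^+\le E+Ct^2\delta$.

To bound $m_2$, we show that $\phi^+$ is still large on $Q$. Write $\phi^+=b\phi+f$ with $f\perp\phi$ and $b\ge0$. Let $H$, $\mathfrak a$ and $\lambda_2$ refer to the configuration before the switch. Lemma A.1 gives $\lambda^+\le(1-c)\lambda_2$. Testing $(H-\lambda^+)\phi^+=-\omega\mathbf 1_Q\phi^+$ with $f$, we obtain
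$$c\,\mathfrak a(f)\le\mathfrak a(f)-\lambda^+\|f\|^2\le V_{\max}\|\phi^+\|_Q\|f\|_Q.$$

Since $d\ge2$, Poincaré's inequality shows that the means of $f$ over nested cubes of sides $s\ge1$ and $2s$ differ by at most $C\|\nabla f\|$. A chain of $O(\log t)$ such steps joins $Q$ to a peak, so $\|f\|_Q\lesssim(\log t)\,\mathfrak a(f)^{1/2}$. Therefore
$$\mathfrak a(f)^{1/2}\lesssim(\log t)\|\phi^+\|_Q,\qquad\|f\|_Q\lesssim(\log t)^2\|\phi^+\|_Q.$$
By (A.10) we have $\|\phi^+\|_Q\le\|\phi\|_Q\lesssim t$. Thus $\|f\|^2\le\mathfrak a(f)/\lambda_2\lesssim(\ell t\log t)^2$. This is $o(1/\delta)$ as $\ell\to\infty$, so $b\ge\frac12$. It follows that
$$t\lesssim\|\phi\|_Q\le2\|\phi^+\|_Q+2\|f\|_Q\lesssim(\log t)^2\|\phi^+\|_Q.$$

The new configuration is regular, and the added peak meets $\{\phi^+>ct/(\log t)^2\}$. So (A.3) gives $m_2\lesssim\ell^{d-1}(\log t)^2/t$, and (A.9) yields
$$F(E+Ct^2\delta)\gtrsim\frac t{(\log t)^2}\,F(E).$$
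Choosing $t$ large proves (c). ∎
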